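\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Embedded singular spectrum]{Embedded singular spectrum with a fixed reflection coefficient and bounded positons of the Korteweg--de Vries equation}
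\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rybkin showed that, under a continuity assumption, finitely many resonances of a full line Schr\"odinger operator can be made into embedded eigenvalues without changing the reflection coefficient. We drop the continuity assumption and replace the finite set by an arbitrary resonant singular measure, which may be dense pure point or singular continuous. The measure may have any compact support in $(0,\infty)$, and any support at all if the potential is integrable at $+\infty$. Conversely, all singular spectrum in a compact set of positive energies can be removed. Jost asymptotics survive in measure. Examples show that they need not survive pointwise, and that a restriction on the support is needed. For the KdV equation we obtain smooth bounded positon solutions carrying any prescribed compactly supported singular measure.
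\end{abstract}
\maketitle

\section{Introduction}

This paper studies the positive singular spectrum of the full line Schr\"odinger operator $\LL_q=-\partial_x^2+q(x)$, the extent to which the reflection coefficient $R$ fails to see it, and the solutions of the Korteweg--de Vries (KdV) equation
\begin{equation}\label{KdV}
\partial_tu-6u\partial_xu+\partial_x^3u=0
\end{equation}
that it generates. Short-range potentials have no such spectrum. A Wigner--von Neumann potential, decaying like $1/x$, may have an embedded eigenvalue, and slightly slower decay allows a dense set of them \cite{Nab,Sim}.

Our starting point is Theorem 3.1 of Rybkin \cite{Ryb}. Let $\LL_q$ be semibounded and have a right Jost solution $\psi(x,k)$ for a.e.\ $k$. Suppose that at finitely many energies $\omega_n^2>0$ there are real solutions $\phi_n$ square integrable at $-\infty$, and that $\psi$ and $R$ are continuous at each $\omega_n$. Then for nonzero real $\alpha_n$ the potential
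\begin{equation}\label{finite}
q(x)-2\partial_x^2\log\det\Big(\delta_{mn}+\alpha_m\alpha_n\int_{-\infty}^x\phi_m\phi_n\Big)
\end{equation}
has the eigenvalues $\omega_n^2$ and the same $R$ as $q$. Its time evolution gives the \emph{bounded positons} that Matveev \cite{Mat} had asked for. Later versions of this binary Darboux transformation \cite{Ryb22,Ryb25} allow a measure in place of the finite sum, but they modify the negative spectrum only. A different treatment of embedded spectrum, in which two half-line reflection coefficients replace $R$, is proposed in \cite{L2}.

We extend \eqref{finite} to an arbitrary singular measure $\sigma$ of positive energies, with no continuity assumption (Theorem \ref{main}). The individual solutions need not be square integrable at $-\infty$. It is enough that one superposition of them is, and this is exactly what the transformation needs (Remark \ref{nec}). In the opposite direction, Theorem \ref{remove} removes all singular spectrum in a compact subset of $(0,\infty)$, again keeping $R$.

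The difficult point is the invariance of $R$. In \cite{Ryb} the inverse of the matrix in \eqref{finite} is $O(1/x)$ at $+\infty$, and invariance follows directly. For general $\sigma$ we have no control of the solutions at the inserted energies, and the new Jost solution may have a dense set of real singularities. We show instead that the mere existence of a Jost solution forces a Szeg\H{o} condition, and then use Hardy space methods. The resulting Jost asymptotics hold in measure with respect to $k$. Proposition \ref{sharp} shows that they may fail pointwise for almost every $k$ in an interval. It also shows that for nonintegrable $q$ they may fail even in measure if $\supp\sigma$ reaches $0$. We do not decide whether $R$ is preserved when $q$ is not integrable at $+\infty$ and $\supp\sigma$ is unbounded but stays away from $0$.

Our notation is as follows. A prime is $\partial_x$, and $W(f,g)=fg'-f'g$. We write $L^p(\pm\infty)$ for $L^p$ near $\pm\infty$, and $\sqrt S=\{k\ge0:k^2\in S\}$. The value of an analytic function of the energy $z$ at $k^2>0$ is its boundary value from above. Convergence in measure refers to compact sets of $k\in(0,\infty)$ unless stated otherwise. Real Hilbert spaces are complexified when needed, and forms are then extended bilinearly.

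Section \ref{tools} collects the tools. Section \ref{ins} contains the insertion theorem and its KdV corollary, and Section \ref{rem} the removal theorem. Section \ref{ex} gives examples and counterexamples.

\section{Setting and main tools}\label{tools}

\begin{hypothesis}\label{hyp}
The potential $q$ is real and locally integrable, and
\begin{enumerate}
\item $\LL_q$ is bounded below on compactly supported functions;
\item for a.e.\ $k>0$ the equation $\LL_qu=k^2u$ has a solution $\psi(x,k)$, measurable in $k$, such that, in measure,
\begin{equation}\label{jost}
\ee^{-\ii kx}\psi(x,k)\to1,\qquad \ee^{-\ii kx}\psi'(x,k)\to\ii k,\qquad x\to+\infty.
\end{equation}
\end{enumerate}
\end{hypothesis}

This is the standing hypothesis of \cite{Ryb}, with a.e.\ convergence weakened to convergence in measure. Condition (1) is assumed everywhere below.

\subsection{Weyl solutions and the reflection coefficient}
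Condition (1) implies the limit point case at both ends \cite{CG}. Thus $\LL_q$ is selfadjoint, and $W(f,g)\to0$ at $\pm\infty$ whenever $f,g,\LL_qf,\LL_qg\in L^2(\pm\infty)$. Let $\Psi_\pm(\cdot,z)\in L^2(\pm\infty)$ be the Weyl solutions with $\Psi_\pm(0,z)=1$; see \cite[Chapter 9]{Tes}. Under Hypothesis \ref{hyp}, the \emph{reflection coefficient} $R(k)$ is, for a.e.\ $k>0$, the unique number such that
\begin{equation}\label{R}
W\big(\overline\psi+R\psi,\ \Psi_-(\cdot,k^2)\big)=0 .
\end{equation}

\subsection{Fragments and a Szeg\H{o} condition}
For $x<y$ let $f(s,k)$ be the solution for the potential $q1_{(x,y)}$ that equals $\ee^{\ii ks}$ for $s\ge y$. Write $f=a\ee^{\ii ks}+b\ee^{-\ii ks}$ for $s\le x$, and put
\[
\eta_{x,y}(k)=\log|a(k)|,\qquad \eps_J(x)=\sup_{y>x}\int_J\eta_{x,y}\dd k .
\]
We use the following classical facts \cite{DT,DK}. One has $|a|^2-|b|^2=1$ and
\begin{equation}\label{bessel}
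\int_0^\infty\Big|\frac1a\int fu\dd s\Big|^2\dd k\le2\pi\|u\|_2^2 .
\end{equation}
In $\Im k>0$, the function $a$ is an outer function times the Blaschke product with zeros $\ii\tau_j$, where $-\tau_j^2$ are the eigenvalues of the fragment. With $z=k^2$ this reads
\begin{equation}\label{H}
H_{x,y}(z):=\ii k\log a(k)=\frac2\pi\int_0^\infty\frac{z\,\eta_{x,y}(s)}{s^2-z}\dd s+2\sum_j\int_0^{\tau_j}\frac{z\dd t}{z+t^2}.
\end{equation}
Both integrands are Herglotz functions of $z$. The first two trace formulas give
\begin{equation}\label{trace}
\frac2\pi\int_0^\infty\eta_{x,y}\dd k=\frac12\int_x^yq+2\sum_j\tau_j,\qquad
\frac{16}\pi\int_0^\infty k^2\eta_{x,y}\dd k\le\int_x^yq^2 .
\end{equation}
The matrices $\mathbf U_{x,y}=\left(\begin{smallmatrix}a&\bar b\\ b&\bar a\end{smallmatrix}\right)$ satisfy $\mathbf U_{x,y_1}=\mathbf U_{x,y}\mathbf U_{y,y_1}$. Since $|b/a|^2\le2\log|a|$, it follows that
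\begin{equation}\label{sub}
\eta_{x,y_1}\le2\eta_{x,y}+2\eta_{y,y_1}.
\end{equation}
Under Hypothesis \ref{hyp}, $\mathbf U_{x,y}=\mathbf U(x)\mathbf U(y)^{-1}$, where $\mathbf U(x)$ expresses the Cauchy data of $\psi,\overline\psi$ at $x$ through those of $\ee^{\pm\ii kx}$. By \eqref{jost}, $\mathbf U(x)\to\mathbf I$ in measure.

\begin{lemma}\label{szego}
Assume Hypothesis \ref{hyp}. Let $J\subset(0,\infty)$ be a compact interval; if $q\in L^1(+\infty)$, allow also $J=(0,\infty)$. Then $\eps_J$ is locally bounded and $\eps_J(+\infty)=0$. For each $x$, $\eta_{x,y}$ converges in $L^1(J)$ as $y\to+\infty$.
\end{lemma}

\begin{proof}
We claim that $\sup_{y>x}|H_{x,y}(\ii)|\to0$ as $x\to+\infty$. The number $H_{x,y}(\ii)$ is continuous in $y$ and vanishes at $y=x$. So if the claim fails, there are $\eps\in(0,1)$ and fragments $(x_n,y_n)$ with $x_n\to+\infty$ and $|H_n(\ii)|=\eps$. Their coefficients $a_n$ tend to $1$ in measure.

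Write $H_n=H_n^{(1)}+H_n^{(2)}$, where $H_n^{(1)}$ is the contribution of $1\le s\le3$ to \eqref{H}. Since $\Im H_n^{(1)}(\ii)\le\eps$, the integrals $\int_1^3\eta_{x_n,y_n}$ are bounded, and hence so is $H_n^{(2)}(\ii)$. The Herglotz functions $H^{(2)}_n$ have no mass on $(1,9)$. They are therefore uniformly bounded for $k$ in $\Delta=\{|k-2|<1/2,\ \Im k>0\}$. Also $\Re(H_n^{(1)}/\ii k)\ge0$, this being a Poisson integral. Thus the functions $1/a_n$ are uniformly bounded in $\Delta$. They tend to $1$ in measure on its diameter, hence in $\Delta$ by the two constants theorem. Any limit point $H$ of $(H_n)$ then satisfies $\exp(H/\ii k)=1$, so $H=2\pi lk$ with an integer $l$. This contradicts $|H(\ii)|=\eps$.

By \eqref{H}, $\int_J\eta_{x,y}\le C_J\Im H_{x,y}(\ii)$ for compact $J$. So $\eps_J(+\infty)=0$, and \eqref{sub} gives local boundedness. For $J=(0,\infty)$, combine \eqref{trace} with the inequality $\sum\tau_j\le\frac12\int_x^y\max(-q,0)$ of \cite{HLT} to get $\eps_J(x)\le\frac\pi4\int_x^\infty|q|$.

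Finally, $\eta_{x,y_1}$ converges in measure as $y_1\to+\infty$, so $\min(\eta_{x,y_1},2\eta_{x,y})$ converges in $L^1(J)$. By \eqref{sub} it differs from $\eta_{x,y_1}$ by at most $2\eps_J(y)$ in norm, and $y$ is arbitrary.
\end{proof}

\subsection{Cauchy transforms of singular measures}
Let $I$ be either $[E_1,E_2]\subset(0,\infty)$, with $\mathrm d\omega=((E-E_1)(E_2-E))^{-1/2}\mathrm dE$, or $[0,\infty)$, with $\mathrm d\omega=\mathrm dk$. Its complement (including $\infty$ in the first case) is identified with a disc by the Joukowski map, or with a half-plane by $z=k^2$. Up to a constant, harmonic measure is $\omega_0=\omega$, respectively $\mathrm d\omega_0=\mathrm dk/(1+k^2)$. By a \emph{singular Cauchy transform} we mean
\[
F(z)=\int\frac{\mathrm d\nu(E)}{E-z},
\]
where $\nu$ is a finite real singular measure on $I$. Such $F$ belongs to the Smirnov class and has real boundary values a.e. We refer to \cite{Gar} for Hardy space theory.

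The endpoint singularities of $\omega$ are handled as follows. Let $\Sigma\subset(0,\infty)$ be compact, and let the compact interval $J\subset(0,\infty)$ contain $\sqrt\Sigma$ in its interior. Averaging over $E_1,E_2$ shows that for each $\eta\in L^1(J)$ there is $I$ with
\begin{equation}\label{ends}
\Sigma\subset I,\qquad\sqrt I\subset J,\qquad\|\eta\|_{L^1(\omega)}\le C\|\eta\|_{L^1(J)}.
\end{equation}
For such $I$, all constants $C$ in this subsection depend only on $\Sigma$ and $J$.

\begin{lemma}\label{dual}
\textup{(1)} Let $0\le\eta\in L^1(\omega)$. Let $O$ be the outer function with modulus $\ee^{-\eta}$ on both sides of $I$ that is positive for $z<0$, and write $O(k^2)=\ee^{-\eta+\ii\theta}$, with $\theta$ conjugate to $-\eta$. Then $O(-\infty)\ge\exp(-\|\eta\|_{L^1(\omega)})$ and
\begin{equation}\label{kolm}
\int_{\sqrt I}\min(1,\theta^2)\dd k\le C\|\eta\|_{L^1(\omega)}.
\end{equation}
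If $F$ is a singular Cauchy transform and $k\ee^{-\eta}F(k^2)\in L^2(\sqrt I)$, then
\begin{equation}\label{mass}
O(-\infty)\,\nu(\R)=\frac2\pi\int_{\sqrt I}k\ee^{-\eta}F(k^2)\sin\theta\dd k .
\end{equation}
\textup{(2)} Let $F_n$ be singular Cauchy transforms of measures on a closed set $\Sigma\subset I$. If $\int\log(1+|F_n|)\dd\omega_0\to0$, then $F_n\to0$ locally uniformly on $\mathbb C\setminus\Sigma$.
\end{lemma}

\begin{proof}
(1) The value $O(-\infty)$ is $\exp(-\|\eta\|_{L^1(\omega)}/\pi)$, respectively $1$. Estimate \eqref{kolm} follows from Kolmogorov's inequality $\omega\{|\theta|>t\}\le C\|\eta\|_{L^1(\omega)}/t$ and $\mathrm dk\le C\mathrm d\omega$. For compact $I$, Smirnov's theorem shows that $OF$ is the Cauchy integral of its boundary values, that is, the Cauchy transform of $\pi^{-1}\Im(OF)\dd E$. Since $F$ is real on $I$, comparing the coefficients of $1/z$ gives \eqref{mass}. For $I=[0,\infty)$, Smirnov's theorem gives $kOF\in H^2$. Write the Poisson formula for $\Im(kOF)$ at $k=\ii\tau$, multiply by $\tau$, and let $\tau\to\infty$.

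(2) The function $\log(1+|F_n|)$ is majorized by the Poisson integral of its boundary values. Hence it tends to zero in $L^1_{\rm loc}(\mathbb C)$. It is subharmonic off $\Sigma$, so the area mean value inequality completes the proof.
\end{proof}

With $m=\Psi_+'(x,z)/\Psi_+(x,z)$, put
\[
r=\frac{\ii k-m}{\ii k+m},\qquad\eta_x(k)=-\tfrac12\log(1-|r|^2)\quad(k>0).
\]

\begin{lemma}\label{side}
Let $\Sigma,J$ be as in \eqref{ends} and suppose $\eps=\eps_J(x)<\infty$. Then $\int_J\eta_x\le\eps$. Let $u\in L^2(x,\infty)$ be real, and for nonreal $z$ let $w(\cdot,z)\in L^2(x,\infty)$ solve $(\LL_q-z)w=u$. Suppose that $w(x,\cdot)$ and $w'(x,\cdot)$ are singular Cauchy transforms of measures $\nu_0,\nu_1$ on $\Sigma$. Then
\begin{gather}
\big\|\ee^{-2\eta_x}(w'-\ii kw)(x,k^2)\big\|_{L^2(0,\infty)}\le C\|u\|_{L^2(x,\infty)},\label{side1}\\
|\nu_0(\R)|+|\nu_1(\R)|+\Big|\int E\dd\nu_0\Big|\le C\sqrt\eps\,\ee^{C\eps}\|u\|_{L^2(x,\infty)}.\label{side2}
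\end{gather}
\end{lemma}

\begin{proof}
The function $r$ for the potential $q1_{(x,y)}$ has boundary modulus $|b/a|$. In the first quadrant it obeys $|1+r|\le2|k|/\Re k$ and tends to our $r$ as $y\to\infty$. So the boundary values converge weakly, and $\int_J\eta_x\le\eps$ by convexity.

Green's formula gives $(w'-mw)(x)=\Psi_+(x)^{-1}\int_x^\infty\Psi_+u$. The same formula holds for $h=(\LL_{q1_{(x,\infty)}}-z)^{-1}u$, where $u$ is extended by zero, and $h'(x)=-\ii kh(x)$. Multiplying by $1+r$, we get at $x$
\[
(w'-\ii kw)+r(w'+\ii kw)=-2\ii kh(x)=:g .
\]
Now $\Im\int hu=\Im z\int|h|^2\ge\Im z\int_{-\infty}^x|h|^2=\Re k\,|h(x)|^2$. The spectral theorem therefore gives $\int_0^\infty|g|^2\dd k\le2\pi\|u\|^2$. For a.e.\ $k>0$ both $w$ and $w'$ are real, so $|g|\ge(1-|r|)|w'-\ii kw|\ge\frac12\ee^{-2\eta_x}|w'-\ii kw|$. This proves \eqref{side1}.

For \eqref{side2}, choose $I$ by \eqref{ends} with $\eta=2\eta_x$. Apply \eqref{mass}, \eqref{kolm} and the Cauchy--Schwarz inequality to $F=w$, to $F=w'$, and then to $F=zw+\nu_0(\R)$.
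\end{proof}

\subsection{Darboux systems}
One algebraic construction serves for both insertion and removal.

\begin{definition}
A \emph{Darboux system} for $q$ consists of the following.
\begin{enumerate}
\item A real Hilbert space $D$ and a closed operator $A$ in $D$ with real spectrum.
\item A $C^1$ map $\Phi:\R\to D^*$ such that $u_v(x):=\Phi(x)v$ satisfies $\LL_qu_v=u_{Av}$ for $v\in\Dom A$.
\item A real Hilbert space $K$, possibly zero, a selfadjoint $A_K\ge0$ in $K$, and a bounded map $\iota:D\to K$ with dense range such that $\iota A\subset A_K\iota$.
\end{enumerate}
We require that, for each $x$, the form
\[
M_x(v,v_1)=\langle\iota v,\iota v_1\rangle+\int_{-\infty}^xu_vu_{v_1}
\]
define an equivalent norm $\|\cdot\|_x$ on $D$.
\end{definition}

Regard $M=M_x$ as an operator $D\to D^*$, so that $M'=\Phi\otimes\Phi$. Set
\[
Y=M^{-1}\Phi,\quad Z=M^{-1}\Phi',\quad\kappa=\Phi Y,\quad\beta=\Phi Z=\Phi'Y,\quad\gamma=\Phi'Z .
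\]
Then $\kappa'=2\beta-\kappa^2$, $\beta^2\le\kappa\gamma$, and
\begin{equation}\label{sup}
\kappa(x)=\|Y\|_x^2=\sup_{\|v\|_x\le1}|u_v(x)|^2,\qquad\gamma(x)=\|Z\|_x^2=\sup_{\|v\|_x\le1}|u_v'(x)|^2 .
\end{equation}
Write $w_v(x,z)=u_{(A-z)^{-1}v}(x)$. In $w_Y'$ and $w_Z'$ the derivative is taken before $v=Y(x)$ or $v=Z(x)$ is substituted.

\begin{lemma}\label{darboux}
Let $\tilde q=q-2\kappa'$.

\textup{(1)} $\LL_{\tilde q}$ is bounded below. The map
\[
V(f,p)(x)=f(x)-\langle p,\iota Y(x)\rangle-\int_{-\infty}^xfu_{Y(x)}
\]
is a partial isometry of $L^2\oplus K$ onto $L^2$, with kernel $\Gamma=\{(u_v,\iota v):u_v\in L^2\}$. It intertwines the resolvents of $\mathbb H=\LL_q\oplus A_K$ and $\LL_{\tilde q}$.

\textup{(2)} For nonreal $z$ the formulas
\begin{equation}\label{gauge}
\tilde f=(1+w_Y')f-w_Yf',\qquad\tilde f'+\kappa\tilde f=w_Z'f+(1-w_Z)f'
\end{equation}
map solutions of $\LL_qf=zf$ injectively to solutions of $\LL_{\tilde q}\tilde f=z\tilde f$. They preserve square integrability at either end.
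\end{lemma}

\begin{proof}
By Green's formula, for $v,v_1\in\Dom A$,
\begin{equation}\label{lyap}
M_x(Av,v_1)-M_x(v,Av_1)=W(u_v,u_{v_1})(x).
\end{equation}
So $B=A+\frac12(Y\Phi'-Z\Phi)$ is symmetric for $M_x$. The operators $B\pm\ii$ are injective and Fredholm of index zero, so $B$ is selfadjoint. Hence $\Dom A$ is dense and is also the domain of the $M_x$-adjoint of $A$.

Given $f\in L^2_{\rm loc}$ and $\lambda:\R\to D^*$ with $\lambda'=f\Phi$, put $\xi=M^{-1}\lambda$ and $\tilde f=f-\lambda Y=f-\Phi\xi$. Differentiation gives
\begin{equation}\label{energy}
\xi'=\tilde fY,\qquad(\|\xi\|_x^2)'=|f|^2-|\tilde f|^2 .
\end{equation}
Suppose now that $(\LL_q-z)f=g$ and $\mu'=g\Phi$. Define $\lambda$ by
\begin{equation}\label{lam}
\lambda(A-z)v=\mu v+f'u_v-fu_v',\qquad v\in\Dom A .
\end{equation}
Then $\lambda'=f\Phi$. We claim that
\begin{equation}\label{inter}
(\LL_{\tilde q}-z)\tilde f=\tilde g:=g-\mu Y .
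\end{equation}
Put $f_1=f'-\Phi'\xi=\tilde f'+\kappa\tilde f$. The right side of \eqref{lam} is bounded in $v$, so $\xi\in\Dom A$, and \eqref{lyap} yields
\begin{equation}\label{Axi}
(A-z)\xi=M^{-1}\mu+f_1Y-\tilde fZ .
\end{equation}
In particular $A\xi$ is continuous in $x$, and we may differentiate $f_1$:
\[
f_1'=(q-z)\tilde f-g+\Phi(A-z)\xi-\beta\tilde f=(q-z-2\beta)\tilde f+\kappa f_1-\tilde g .
\]
Since $\kappa'=2\beta-\kappa^2$, this is \eqref{inter}.

(1) Take $\lambda(x)v=\langle p,\iota v\rangle+\int_{-\infty}^xfu_v$, so that $\tilde f=V(f,p)$. Then $\xi(x)$ minimizes $\|p-\iota v\|^2+\int_{-\infty}^x|f-u_v|^2$ over $v\in D$. The minimum is $d(x)=\|p\|^2+\int_{-\infty}^x|f|^2-\|\xi\|_x^2$, and $d'=|\tilde f|^2$ by \eqref{energy}. We have $d(-\infty)=0$ because $\iota D$ is dense. As $x\to+\infty$ the minimizers stay bounded in $D$, and a weak limit point shows that $d(+\infty)=\operatorname{dist}((f,p),\Gamma)^2$. Since $\Gamma$ is closed, $V$ is a partial isometry with kernel $\Gamma$.

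For compactly supported $h\in L^2$, put $\xi(x)=-\int_x^\infty hY$, $f=h+\Phi\xi$ and $p=\iota\xi(-\infty)$. Then $f\in L^2$, $M\xi=\lambda$ and $V(f,p)=h$. So $V$ is onto.

The functionals attached in this way to $(g,p)$ and to $(\mathbb H-z)^{-1}(g,p)$ are related by \eqref{lam}, since both sides have the same derivative and the same limit at $-\infty$. Hence $(\LL_{\tilde q}-z)V(\mathbb H-z)^{-1}=V$, with $\LL_{\tilde q}$ the maximal operator. By continuity this holds for real $z$ below the spectrum of $\mathbb H$. For such $z$, $T=V(\mathbb H-z)^{-1}V^*$ is a nonnegative right inverse of $\LL_{\tilde q}-z$. If $h$ is a real compactly supported element of the domain and $g=(\LL_{\tilde q}-z)h$, taking adjoints gives $h=Tg$. Thus $\int gh\ge0$. So $\LL_{\tilde q}$ is bounded below, hence selfadjoint, and (1) follows.

(2) Take $g=0$ and $\mu=0$ in \eqref{lam}. This gives \eqref{gauge}, and \eqref{inter} shows that $\tilde f$ is a solution. If $\tilde f=0$, then $\xi=0$ by \eqref{Axi}, so $f=0$. By \eqref{energy}, $f\in L^2(+\infty)$ implies $\tilde f\in L^2(+\infty)$. If $f\in L^2(-\infty)$, then $\lambda v=\int_{-\infty}^xfu_v$. Hence $\|\xi\|_x^2\le\int_{-\infty}^x|f|^2$, and \eqref{energy} gives $\tilde f\in L^2(-\infty)$.
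\end{proof}

\section{Inserting embedded singular spectrum}\label{ins}

Let $\sigma\ne0$ be a finite positive measure on $(0,\infty)$, singular with respect to Lebesgue measure. Its support is taken in $\R$. Let $\phi(\cdot,E)$ be nonzero real solutions of $\LL_q\phi=E\phi$, measurable in $E$, with
\begin{equation}\label{mom}
\int\big((1+E)\phi(0,E)^2+\phi'(0,E)^2\big)\dd\sigma(E)<\infty .
\end{equation}
This can always be arranged by rescaling $\phi$. The measure $\sigma$ takes the place of the norming constants $\alpha_n^2$. For $v\in L^2(\sigma)$ define the wave packet
\[
u_v(x)=\int v(E)\phi(x,E)\dd\sigma(E),\qquad\text{and let}\quad D=\{v:u_v\in L^2(-\infty)\}.
\]

\begin{theorem}[inserting a singular measure]\label{main}
Assume Hypothesis \ref{hyp}\textup{(1)} and the following \emph{resonance condition}: some $v\in D$ is nonzero $\sigma$-a.e. Then the form $\int_{-\infty}^x|u_v|^2$ on $D$ is closed and densely defined in $L^2(\sigma)$. Let $\mathbf G(x)\ge0$ be its operator, and put
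\begin{equation}\label{qs}
Y(x,\cdot)=(\mathbf I+\mathbf G(x))^{-1}\phi(x,\cdot),\quad\kappa(x)=\int Y\phi\dd\sigma,\quad q_\sigma=q-2\kappa' .
\end{equation}
\begin{enumerate}
\item The function $q_\sigma-q$ is continuous. If $\int\!\int_{-\infty}^0\phi^2\dd x\dd\sigma<\infty$, then
\[
q_\sigma=q-2\partial_x^2\log\det(\mathbf I+\mathbf G(x)).
\]
\item $\LL_{q_\sigma}$ is unitarily equivalent to the direct sum of $\LL_q$ and multiplication by $E$ in $L^2(\sigma_1)$, where $\sigma_1$ is the part of $\sigma$ singular to the spectral measure of $\LL_q$. Every atom $E$ of $\sigma$ is an eigenvalue, with eigenfunction $Y(\cdot,E)$.
\item Assume also Hypothesis \ref{hyp}\textup{(2)}, and that either $\supp\sigma$ is a compact subset of $(0,\infty)$ or $q\in L^1(+\infty)$. Then $q_\sigma$ satisfies Hypothesis \ref{hyp} and has the same reflection coefficient as $q$.
\item In the situation of \textup{(3)}, if $e$ is a normalized eigenfunction of $\LL_q$ with negative eigenvalue, then $\LL_{q_\sigma}$ has one equal to $e+o(|e|+|e'|)$ at $+\infty$. Thus the norming constants of negative bound states are unchanged. If \eqref{jost} holds pointwise a.e.\ for $q$, it holds pointwise for $q_\sigma$ at a.e.\ $k\notin\sqrt{\supp\sigma}$.
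\end{enumerate}
\end{theorem}

For $\sigma=\sum_{n\le N}\alpha_n^2\delta_{\omega_n^2}$ we recover \eqref{finite}, with pointwise Jost asymptotics and no continuity assumption. Here are two general situations in which the resonance condition holds.
\begin{itemize}
\item $\phi(\cdot,E)\in L^2(-\infty)$ for $\sigma$-a.e.\ $E$. Take $v=(1+\|\phi\|_{L^2(-\infty,0)})^{-1}$. This covers every countable set of resonances in the sense of \cite{Ryb}.
\item $\sigma$ is absolutely continuous with respect to the spectral measure $\mu$ of a selfadjoint realization of $\LL_q$ on $(-\infty,0)$, and $\phi$ is the kernel of its eigenfunction expansion. Take $v=(1+\mathrm d\sigma/\mathrm d\mu)^{-1}$. Thus positive singular spectrum of the left half-line, continuous or not, can be turned into full line spectrum.
\end{itemize}

By \eqref{mom} and the usual high energy bounds for solutions, $x\mapsto\phi(x,\cdot)$ is a $C^1$ map into $K=L^2(\sigma)$. By Fatou's lemma $D$ is complete in each of the equivalent norms $(\|v\|_K^2+\int_{-\infty}^x|u_v|^2)^{1/2}$. Let $A_K$ be multiplication by $E$.

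\begin{lemma}\label{inv}
For $z\notin\supp\sigma$, the operator $(A_K-z)^{-1}$ is bounded on $D$. If $\supp\sigma$ is bounded, so is $A_K$. The map $v\mapsto u_v$ is injective.
\end{lemma}

\begin{proof}
Let $v\in D$ and $w(x,z)=\int v\phi(x,E)(E-z)^{-1}\dd\sigma$, so that $(\LL_q-z)w=u_v$. Choose $c\ge0$ with $\LL_q\ge-c$. The function
\[
F(z)=W(\Psi_-,w)(x)+\int_{-\infty}^x\Psi_-u_v
\]
is independent of $x$ and analytic off $[-c,\infty)$. For $z=k^2-c$ with $\Im k\ge1$, the resolvent identity shows that $\Psi_-'(x)/\Psi_-(x)$ and $\|\Psi_-/\Psi_-(x)\|_{L^2(-\infty,x)}$ grow at most polynomially. So $F(z)/\Psi_-(x,z)$ is polynomially bounded there for each $x$.

Taking $x=0$ shows that $F$ is polynomially bounded in $\Im k\ge1$. For $x<0$ and $k=\ii\tau$, $\tau\to\infty$, the standard asymptotics give $\Psi_-(x,z)=O(\ee^{\tau x})$. So $F$ decays faster than any exponential on the imaginary $k$-axis, and $F\equiv0$ by the Phragm\'en--Lindel\"of principle. With $\LL^D$ the Dirichlet operator on $(-\infty,0)$, this says that
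\begin{equation}\label{wres}
w=(\LL^D-z)^{-1}u_v+w(0,z)\Psi_-\in L^2(-\infty,0).
\end{equation}

The norm of \eqref{wres} is $O(|\Im z|^{-2})$ for bounded $z$. For real $E_0\notin\supp\sigma$, apply the maximum principle in $L^2(-n,0)$ to $((z-E_0)^2-t^2)^2w$ on a small disc $|z-E_0|\le t$, and let $n\to\infty$. This gives $w(\cdot,E_0)\in L^2(-\infty)$. Boundedness on $D$ follows from the closed graph theorem. For bounded support, $A_K$ is a contour integral of its resolvent.

If $u_v=0$, the argument applies at both ends. Then $w(\cdot,z)$ is an $L^2$ solution for nonreal $z$, so it vanishes. Hence $v\phi(0,\cdot)=v\phi'(0,\cdot)=0$ and $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{inv} the closure of $D$ reduces $A_K$. So it is $L^2(\sigma|_\Lambda)$ for a Borel set $\Lambda$, and the resonance condition makes it all of $K$. Let $A$ be the part of $A_K$ in $D$ and $\iota$ the inclusion. We obtain a Darboux system whose $Y$ and $\kappa$ are those of \eqref{qs}. Part (1) follows, since $\kappa\in C^1$ and $\mathbf G'=\phi\otimes\phi$.

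We turn to (2). By Lemma \ref{darboux}, $\Gamma$ reduces $\mathbb H$ and $\LL_{q_\sigma}\cong\mathbb H|_{\Gamma^\perp}$. The closure $K_0$ of $\{v:u_v\in L^2\}$ reduces $A_K$. Write $K_0=L^2(\sigma_0)$ and $K\ominus K_0=L^2(\sigma_1)$, with $\sigma=\sigma_0+\sigma_1$. The coordinate projection $(L^2\oplus K_0)\ominus\Gamma\to L^2$ is injective, has dense range and intertwines resolvents. By polar decomposition,
\[
\LL_{q_\sigma}\cong\LL_q\oplus A_K|_{L^2(\sigma_1)}.
\]
Both coordinate projections of $\Gamma$ are injective, so in the same way $A_K|_{K_0}$ is equivalent to a part of $\LL_q$. Hence $\sigma_0$ is absolutely continuous with respect to the spectral measure of $\LL_q$. The singular spectrum of a Schr\"odinger operator on the line is simple (Kac's theorem, see \cite{Gil}), so $\sigma_1$ is singular to that measure. For an atom $E$, the eigenvector $(0,1_{\{E\}})$ of $\mathbb H$ is not in $\Gamma$, and $V$ maps it to $-\sigma(\{E\})Y(\cdot,E)$. This proves (2).

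We prove (3) and (4) in four steps. In the \emph{compact case}, let $J$ be as in \eqref{ends} with $\Sigma=\supp\sigma$. Otherwise we are in the \emph{integrable case}, and we take $J=(0,\infty)$ and $I=[0,\infty)$.

\emph{Step 1: an identity on the real axis.} For real $v\in D$, the functions $w_v(x,\cdot)$ and $w_v'(x,\cdot)$ are singular Cauchy transforms of measures with total masses $u_v(x)$ and $u_v'(x)$. Because $(\LL_q-z)w_v=u_v$, for a.e.\ $k$ their boundary values exist and are real for all $x$ simultaneously. Put
\[
X_v(x,k)=\ee^{\ii kx}(w_v'-\ii kw_v)(x,k^2).
\]
Let $f,a,b$ belong to the fragment $(x_0,x)$. Integrating $W(f,w_v)'=-fu_v$ and using \eqref{bessel}, we get
\begin{equation}\label{key}
X_v(x)=aX_v(x_0)+b\overline{X_v(x_0)}-ag,\qquad\int_0^\infty|g|^2\dd k\le2\pi\|v\|_x^2 .
\end{equation}

Let $n(v)=\int|v|(|\phi|+|\phi'|)(x_0,E)\dd\sigma$. Since $2k/(E-k^2)=(\sqrt E-k)^{-1}-(\sqrt E+k)^{-1}$, both $kw_v(x_0,k^2)$ and $kw_v'(x_0,k^2)$ are Hilbert transforms of measures of variation at most $n(v)$. The weak type inequality gives
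\begin{equation}\label{weak}
|\{k>0:|X_v(x_0,k)|>t\}|\le C\Big(n(v)/t+\sqrt{n(v)/t}\Big).
\end{equation}
It follows that \emph{if $v_n\to v$ weakly in $K$, then $X_{v_n}(x_0)\to X_v(x_0)$ in measure on all of $(0,\infty)$}. Indeed, choose a compact Lebesgue null set $S$ off which $\phi(x_0,\cdot)$ and $\phi'(x_0,\cdot)$ have small norm in $K$. The contribution of the complement of $S$ is uniformly small by \eqref{weak}. The contribution of $S$ converges uniformly outside any neighborhood of $\sqrt S$.

\emph{Step 2: $\kappa(+\infty)=0$, and in the compact case $\gamma(+\infty)=0$.} Suppose $\kappa\not\to0$. By \eqref{sup} there are $x_n\to+\infty$ and real $v_n$ with $\|v_n\|_{x_n}\le1$ and $|u_{v_n}(x_n)|\ge c_0>0$. Fix $\eps>0$, and use Lemma \ref{szego} to choose $x_0$ with $\eps_J(x_0)<\eps$. Pass to a subsequence along which $v_n$ converges weakly in $K$ and $\eta_{x_0,x_n}$ converges a.e.\ under a majorant of $L^1(J)$ norm at most $2\eps$. In the compact case, choose $I$ by \eqref{ends} for this majorant.

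Write $X_n=X_{v_n}(x_0)$, let $a_n,b_n,g_n$ be the quantities in \eqref{key}, and set
\[
\eta_n=\eta_{x_0,x_n}+\log^+(|X_n|/N),\qquad\Theta_n=\ee^{-\eta_n}(a_nX_n+b_n\overline{X_n}).
\]
By \eqref{weak} we can fix $N$ so large that $\|\eta_n\|_{L^1(\omega)}\le C\eps$ for all $n$, where $C$ depends only on $\supp\sigma$ and $J$. Since $X_n$ converges in measure, \eqref{weak} and dominated convergence for distribution functions show that $\log^+(|X_n|/N)$ converges in $L^1(\omega)$ and that $X_n/\max(1,|X_n|/N)$ converges in $L^2(0,\infty)$. The factors $a_n/|a_n|$ and $b_n/|a_n|$ are bounded and converge in measure. Hence $\eta_n$ converges in $L^1(\omega)$ and $\Theta_n$ converges in $L^2(\sqrt I)$.

Let $O_n,\theta_n$ correspond to $\eta_n$ as in Lemma \ref{dual}. Estimate \eqref{kolm} holds equally for differences, so $\sin\theta_n$ converges in $L^2(\sqrt I)$. Since $kw_v=-\Im(\ee^{-\ii kx}X_v)$, formulas \eqref{mass} and \eqref{key} give
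\[
O_n(-\infty)u_{v_n}(x_n)=-\frac2\pi\Im\int_{\sqrt I}\ee^{-\ii kx_n}\big(\Theta_n-\ee^{-\eta_n}a_ng_n\big)\sin\theta_n\dd k .
\]
The products $\Theta_n\sin\theta_n$ converge in $L^1$, so their contribution tends to zero by the Riemann--Lebesgue lemma. The other term is at most $C\sqrt\eps$, by $|\ee^{-\eta_n}a_n|\le1$, \eqref{key} and \eqref{kolm}. Thus $c_0\le C\sqrt\eps\,\ee^{C\eps}$, which is false for small $\eps$.

In the compact case $k$ is bounded on $\sqrt I$. The same argument then applies to $w_v'=\Re(\ee^{-\ii kx}X_v)$ and gives $\gamma\to0$.

\emph{Step 3: the coefficients of \eqref{gauge}.} Take $v=Y(x)$ in \eqref{key}, with $x_0$ fixed. As $x\to+\infty$ we have $\|v\|_x^2=\kappa\to0$. So $X_v(x_0)\to0$ in measure and $g\to0$ in $L^2$, while $a$ and $b$ converge in measure. Therefore
\begin{equation}\label{small}
w_Y(x,z)\to0,\qquad w_Y'(x,z)\to0
\end{equation}
in measure for $z=k^2$. Every sequence $x_n\to+\infty$ has, as in Step 2, a subsequence and an interval $I$ for which $\eta_{x_0,x_n}$ has a majorant in $L^1(\omega)$. Along it,
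\[
\log(1+|X_v(x_n)|)\le\eta_{x_0,x_n}+\log\big(1+2|X_v(x_0)|+|g|\big)
\]
is uniformly integrable for $\omega_0$. Also $\log(1+1/k)\in L^1(\omega_0)$. By Lemma \ref{dual}(2), \eqref{small} holds locally uniformly off $\supp\sigma$. In the compact case all this applies to $Z$ as well.

\emph{Step 4: scattering data.} Formula \eqref{gauge} relates fundamental matrices that are entire in $z$. Hence it maps solutions to solutions also at $z=k^2$ for a.e.\ $k$, and there its coefficients are real. Let $\psi_\sigma$ be the image of $\psi$. By \eqref{small}, $\ee^{-\ii kx}\psi_\sigma\to1$ in measure.

In the compact case, the second formula in \eqref{gauge} gives $\ee^{-\ii kx}\psi_\sigma'\to\ii k$. In the integrable case put $p=\psi_\sigma'+2\kappa\psi_\sigma$, so that
\[
\psi_\sigma'=p-2\kappa\psi_\sigma,\qquad p'=(q-k^2-4\kappa^2)\psi_\sigma+2\kappa p .
\]
These coefficients tend to the free ones in $L^1(x,x+1)$. Hence
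\[
\psi_\sigma(x+1)=(\cos k+o(1))\psi_\sigma(x)+(k^{-1}\sin k+o(1))p(x),
\]
which yields $\ee^{-\ii kx}p\to\ii k$, and so $\ee^{-\ii kx}\psi_\sigma'\to\ii k$. Thus $\psi_\sigma$ is the Jost solution of $q_\sigma$. The locally uniform version of \eqref{small} gives the pointwise claim in (4) in the same way.

By Lemma \ref{darboux}(2), the image of $\Psi_-$ has zero Wronskian with the left Weyl solution of $q_\sigma$. This relation passes to boundary values. Since the coefficients are real, the image of $\overline\psi+R\psi$ is $\overline{\psi_\sigma}+R\psi_\sigma$. So \eqref{R} holds for $q_\sigma$ with the same $R$.

Finally, let $\LL_qe=ze$ with $z<0$ and $\|e\|_2=1$. The projection of $(e,0)$ onto $\Gamma$ is a vector $(u_v,v)$ with $A_Kv=zv$, so it vanishes. Thus $V(e,0)$ is a normalized eigenfunction. By Lemma \ref{inv} and Green's formula it equals $(1+w_Y')e-w_Ye'$, and \eqref{small} applies.
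\end{proof}

Several ingredients of this proof have a history. Adding a measure on a half-line with a regular endpoint is the Gelfand--Levitan construction \cite{GL}. For finitely many atoms, part (2) and the transformation operator belong to the double commutation theory of Gesztesy and Teschl \cite{GT}. Darboux transformations built on operator identities like \eqref{lyap} are developed by Sakhnovich \cite{Sak}. Lemma \ref{szego} uses the positivity of sum rules, as do Deift and Killip \cite{DK}, and is a relative of the Damanik--Simon criterion for Jost asymptotics of Jacobi matrices \cite{DS}. Step 2 parallels the fact that the singular part of a measure does not affect Szeg\H{o} asymptotics; outside the Szeg\H{o} class the relative version of that fact fails \cite{BKS}. Nonuniqueness of inverse scattering for Jacobi and CMV matrices of Szeg\H{o} class is studied in \cite{VY,GKPY}.

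\begin{remark}\label{nec}
The resonance condition is exactly what the transformation needs. Without it, \eqref{sup} still defines $\kappa$, but the closure of $D$ is $L^2(\sigma|_\Lambda)$. A random linear combination of a dense sequence in $D$ is nonzero a.e.\ on $\Lambda$, so $\sigma|_\Lambda$ is resonant. The formula then returns $q_{\sigma|_\Lambda}$ and ignores the rest of $\sigma$.
\end{remark}

\begin{corollary}[bounded positons]\label{pos}
Let $q\in\bigcap_sH^s(\R)$ satisfy Hypothesis \ref{hyp}, and let $q(x,t)$ be the global solution of \eqref{KdV} with this initial value \cite{BS}. Let $\sigma$ be as in Theorem \ref{main}, with compact support in $(0,\infty)$, and evolve $\phi$ by
\[
\partial_t\phi=(2q+4E)\phi'-q'\phi .
\]
Then all of Theorem \ref{main} applies at every $t$, and $q_\sigma(x,t)$ is a smooth solution of \eqref{KdV} on $\R^2$. Moreover
\[
\sup_{x,t}|q_\sigma-q|\le C,\qquad\|q_\sigma(\cdot,t)\|_2=\|q\|_2,
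\]
where $C$ depends only on $\|q\|_2$ and $\supp\sigma$.
\end{corollary}

\begin{proof}
The solution $q$ and its derivatives are bounded and vanish at infinity, locally uniformly in $t$. So $\ee^{-4\ii k^3t}$ times the evolved $\psi$ satisfies \eqref{jost}.

By Lemma \ref{inv}, $A$ is bounded on $D$ at $t=0$. For real $v\in D$ the functions $u_n=u_{A^nv}$ obey
\[
u_n''=qu_n-u_{n+1},\qquad\partial_tu_n=2qu_n'-q'u_n+4u_{n+1}' .
\]
For a large constant $c$, the sum $\mathcal E=\sum c^{-n}(u_n^2+u_n'^2)$ is in $L^1(-\infty)$ at $t=0$. It satisfies $|\partial_t\mathcal E|\le C\mathcal E$ on bounded time intervals, uniformly in $x$. Hence $v\in D$ at all times. The argument is reversible, so $D$ does not depend on $t$.

Put $\delta=\Phi AY$. From \eqref{lyap},
\[
M^{-1}(\Phi A)=AY+\beta Y-\kappa Z,\qquad M^{-1}(\Phi'A)=AZ+\gamma Y-\beta Z .
\]
Together with $\Phi''=\Phi(q-A)$ this gives
\begin{equation}\label{xder}
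Y'=Z-\kappa Y,\quad Z'=(q-A-2\beta)Y+\kappa Z,\quad\beta'=q\kappa-\delta+\gamma-\kappa\beta .
\end{equation}
In particular $Y''=(q_\sigma-A)Y$, where $q_\sigma=q-4\beta+2\kappa^2$. Integrating $\partial_t(u_vu_{v_1})$ in $x$ gives
\[
\partial_tM(v,v_1)=4u_v'u_{v_1}'+4u_{Av}u_{v_1}+4u_vu_{Av_1}-2qu_vu_{v_1}.
\]
So $M$ is smooth in $(x,t)$, and $\partial_tY=M^{-1}(\partial_t\Phi-(\partial_tM)Y)$ equals
\[
4AY'+2q_\sigma Z+(4\gamma-4\delta-4\kappa\beta+2q\kappa-q')Y=(2q_\sigma+4A)Y'-q_\sigma'Y .
\]
The two equations for $Y$ are the Lax pair. Their compatibility gives $(\partial_tq_\sigma-6q_\sigma q_\sigma'+q_\sigma''')Y=0$. Since $Y=M^{-1}\Phi$ vanishes on no $x$-interval, $q_\sigma$ solves \eqref{KdV}.

Apply the mirror image of Lemma \ref{side} to $u_v$ on $(-\infty,x)$. By \eqref{trace} its $\eps$ is at most $C\int_{-\infty}^xq^2$. As $\|q(\cdot,t)\|_2$ is conserved, \eqref{side2} and \eqref{sup} show that $\kappa,\beta,\gamma,\delta$ are bounded uniformly in $(x,t)$ and vanish as $x\to-\infty$. They also vanish as $x\to+\infty$, by Steps 2 and 3; note that $-\delta$ is the coefficient of $z^{-2}$ in $w_Y$. Finally, \eqref{xder} gives
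\[
q_\sigma^2-q^2=-4\big(\gamma+\delta-\kappa\beta+\kappa^3/3\big)',
\]
and the norms are equal.
\end{proof}

\section{Removing embedded singular spectrum}\label{rem}

\begin{theorem}[removing a compact piece]\label{remove}
Assume Hypothesis \ref{hyp}. Let $\Sigma\subset(0,\infty)$ be compact, and let $P\ne0$ be the projection onto the singular spectral subspace of $\LL_q$ in $\Sigma$. Then
\[
\kappa(x)=\sup_{0\ne h\in\Ran P}\ \frac{|h(x)|^2}{\int_x^\infty|h|^2}
\]
is finite and $C^1$. The potential $q_-=q+2\kappa'$ satisfies Hypothesis \ref{hyp} and has the same reflection coefficient as $q$. The operator $\LL_{q_-}$ is unitarily equivalent to $\LL_q|_{\ker P}$.
\end{theorem}

If $\Ran P$ has a finite real orthonormal basis $(\phi_n)$, then $\kappa=-\partial_x\log\det\big(\int_x^\infty\phi_m\phi_n\big)$. So for finite $\Sigma$ this is \cite[Theorem 4.1]{Ryb} without its continuity assumptions.

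\begin{proof}
The functionals $h\mapsto h(x),h'(x)$ are bounded on $\Ran P$. So for real $h\in\Ran P$ and $w=(\LL_q-z)^{-1}h$, the functions $w(x,\cdot)$ and $w'(x,\cdot)$ are singular Cauchy transforms of measures on $\Sigma$ with masses $h(x)$ and $h'(x)$. Lemmas \ref{szego} and \ref{side} give
\begin{equation}\label{obs}
|h(x)|^2+|h'(x)|^2\le C(x)\int_x^\infty|h|^2,
\end{equation}
where $C(x)$ is locally bounded and $C(+\infty)=0$. By Gronwall's lemma the quantities $\|h\|_{L^2(x,\infty)}$ are equivalent norms on $\Ran P$. Let $D$ be the completion. By \eqref{obs} its elements $v$ are $C^1$ functions $u_v$ on $\R$.

By \eqref{side1}, \eqref{ends} and Lemma \ref{dual}(2), the maps $h\mapsto w(x,z),w'(x,z)$ are continuous in this norm, locally uniformly in $z\notin\Sigma$. The analogue of \eqref{wres} on $(0,\infty)$ and the maximum principle, used as in Lemma \ref{inv}, show that $(\LL_q-z)^{-1}$ extends boundedly to $D$ for $z\notin\Sigma$. By contour integration, $\LL_q$ extends to a bounded operator $A$ with spectrum in $\Sigma$. Then $\Phi''=\Phi(q-A)$, so $\Phi\in C^1$. After the reflection $x\mapsto-x$ we have a Darboux system with $K=0$, and its transformed potential is $q_-$.

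Fix $x$, and let $O$ be the outer function used to prove \eqref{side2}. If real $h_n\to v$ in $D$, then \eqref{side1} shows that $Ow_n$ and $Ow_n'$ are Cauchy integrals of boundary values that converge in $L^2(\sqrt I)$. Hence $w_v(x,\cdot)$ and $w_v'(x,\cdot)$ have real boundary values a.e.\ and satisfy \eqref{side1}. They are also analytic off $\Sigma$.

By \eqref{obs}, $\|Y\|_x$ and $\|Z\|_x$ tend to zero at $+\infty$. By Lemmas \ref{szego} and \ref{side}, $\eta_x\to0$ in measure. So by \eqref{side1} the real transformation \eqref{gauge} tends to the identity in measure. It maps left Weyl solutions to left Weyl solutions. As in Step 4, $q_-$ has a Jost solution and the same $R$.

By Lemma \ref{darboux}, it remains to identify $\Gamma=\{u_v:u_v\in L^2\}$ with $\Ran P$. Clearly $\Gamma\supset\Ran P$. Let $u=u_v\in\Gamma$ be real. Since $\Gamma$ reduces $\LL_q$, we have $(\LL_q-z)^{-1}u=w_v$. Thus $w_v(x,\cdot)$ is the Cauchy transform of the real measure $S\mapsto(1_S(\LL_q)u)(x)$. It is analytic off $\Sigma$ and has real boundary values, so this measure is carried by a Lebesgue null subset of $\Sigma$. Taking the union of these sets over rational $x$, we get $u\in\Ran P$.
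\end{proof}

\section{Examples and counterexamples}\label{ex}

\subsection{A seed for every singular measure}
Let $p$ be a bounded real potential on $(0,\infty)$, and let $\vartheta(x,k)$ be its solution with $\vartheta(0)=0$, $\vartheta'(0)=k$. For a finite positive measure $\rho$ on a bounded set of $k>0$, put
\[
\mathbf B_p(x)=\mathbf I+\int_0^x\vartheta\otimes\vartheta\quad\text{on }L^2(\rho),\qquad p[\rho]=p-2\partial_x^2\log\det\mathbf B_p .
\]
By Gelfand--Levitan theory \cite{GL,Mar}, $p[\rho]$ is the unique potential whose Dirichlet spectral measure exceeds that of $p$ by $k^2\mathrm d\rho(k)$, and $\mathbf B_p^{-1}\vartheta$ gives its solutions with the same initial data. For $p=0$ write $Q_\rho=p[\rho]$. Since $\|\mathbf B_0^{-1}\|\le1$, the function $Q_\rho$ and all its derivatives are bounded.

Let $\rho$ be singular, and define
\begin{equation}\label{seed}
q(x)=\begin{cases}Q_\rho(|x|),&x<0,\\ p(x),&x>0,\end{cases}\qquad
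\phi(x,\cdot)=\begin{cases}\mathbf B_0(|x|)^{-1}\sin kx,&x<0,\\ \vartheta(x,k),&x>0.\end{cases}
\end{equation}
No nonzero singular measure has a square integrable sine transform. By monotone convergence of forms, $\mathbf B_0(x)^{-1}\to0$ strongly as $x\to\infty$. Differentiating $\mathbf B_0^{-1}$, we find that $\int_{-\infty}^x\phi\otimes\phi$ equals $\mathbf B_0(|x|)^{-1}$ for $x<0$ and $\mathbf B_p(x)$ for $x>0$. So the resonance condition holds for the image $\sigma$ of $\alpha^2\rho$ under $E=k^2$. Formula \eqref{qs} gives
\begin{equation}\label{family}
q_\sigma(x)=\begin{cases}Q_{(1-c)\rho}(|x|),&x<0,\\ p[c\rho](x),&x>0,\end{cases}\qquad c=\frac{\alpha^2}{1+\alpha^2}.
\end{equation}
For $p=0$, all these potentials share one reflection coefficient, and their positive singular spectrum is of type $\sigma$. The example in \cite[Section 5]{Ryb} is the case of a single atom.

To use Corollary \ref{pos} we need a smooth seed. We claim that $Q=Q_\rho$ lies in every $H^n(0,\infty)$. The computation behind \eqref{gauge} is valid with $M=\mathbf B_0$, and it gives the solution $\ee^{\ii kx}(1+w_Y'-\ii kw_Y)$. So the coefficients of the negative powers of $k$ in its logarithmic derivative are $x$-derivatives of bounded functions. Among these coefficients are the KdV conserved densities. Up to total derivatives and nonzero constants, they are $(Q^{(n)})^2$ plus terms of degree at least three in $Q,\dots,Q^{(n-1)}$. Since all derivatives of $Q$ are bounded, the claim follows by induction.

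Now multiply $Q_\rho(|x|)$ by a smooth cutoff equal to $1$ near $-\infty$ and to $0$ for $x>-1$. The resonance condition depends only on the behavior near $-\infty$. The new seed vanishes on a half-line, so it has no positive singular spectrum. Thus \emph{every finite singular measure with compact support in $(0,\infty)$ is the positive singular spectral type of a smooth bounded KdV solution given by Corollary \ref{pos}}.

\subsection{Sharpness of Theorem \ref{main}(3)}
Pointwise Jost asymptotics can fail on a set of positive measure for Dirac equations with $L^2$ potentials, as Denisov \cite{Den} showed recently. Part (1) below produces such a failure by inserting eigenvalues alone. It exploits the logarithmic growth of a truncated Hilbert transform, an idea familiar from \cite{MTT,Den}.

\begin{proposition}\label{sharp}
In each of the following cases there are a bounded $q$, satisfying \eqref{jost} pointwise for every $k>0$, and a finite pure point $\sigma$ satisfying \eqref{mom} and the resonance condition, with the stated properties.
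\begin{enumerate}
\item $q=0$ on $(0,\infty)$, $\supp\sigma\subset[1/4,9]$, and for a.e.\ $k\in[1,2]$ no solution for $q_\sigma$ satisfies \eqref{jost} pointwise.
\item $q\in L^2(+\infty)$, $\supp\sigma\subset[0,1]$, and $q_\sigma$ has no Jost solution even in measure.
\end{enumerate}
\end{proposition}

\begin{proof}
Use \eqref{seed} with $2\rho$ in place of $\rho$, and $\alpha=1$. By \eqref{family}, $q_\sigma=p[\rho]$ on $(0,\infty)$. Let $\vartheta_\rho$ be the solution for $p[\rho]$ with initial data $(0,k)$, and put
\[
j(x,k)=k^{-1}\ee^{\ii kx}(\vartheta_\rho'-\ii k\vartheta_\rho)(x,k).
\]
If \eqref{jost} holds pointwise, or in measure, then $j(x,k)$ converges in the same sense as $x\to\infty$. We construct $p$ and $\rho$ for which it does not. By the Gelfand--Levitan equation, $j(x,k)$ depends only on $\rho$ and $p|_{(0,x)}$. For fixed $x$ it is weakly continuous in $\rho$ on $[0,3]$, uniformly in $k\in[1,2]$.

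Let $p$ be compactly supported, with Jost function $j_p(k)=\psi(0,k)$, and let $0\le h\in C_c^\infty(0,\infty)$. Say that $\rho$ has \emph{type $h$} if it is $\frac2\pi(\ee^{2h}-1)|j_p|^{-2}\mathrm dk$ plus finitely many atoms. Then, for all but finitely many $k>0$,
\begin{equation}\label{lim}
j(x,k)\to j_p\ee^{-h-\ii\tilde h},\qquad\tilde h(k)=\frac2\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{k\,h(s)}{k^2-s^2}\dd s .
\end{equation}
Without atoms this follows from Marchenko's characterization of half-line scattering data \cite[Chapter 3]{Mar}. Indeed, multiplication of the scattering function by $\ee^{2\ii\tilde h}$, which is smooth, analytic at infinity and of index zero, preserves his conditions. So the limit in \eqref{lim} is the Jost function of a short-range potential, which for suitable norming constants has the spectral measure of $p[\rho]$. Adding finitely many atoms to that potential changes $j$ by $O(1/x)$ at other $k$, because their Gram matrix is $x$ times a positive diagonal matrix plus $O(1)$.

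We choose compactly supported $p_n$, measures $\rho_n$ of type $h_n$, and points $x_n\uparrow\infty$, starting from $p_1=0$, $\rho_1=0$. Take $x_n$ beyond $\supp p_n$ and so large that $j(x_n,\cdot)$ is within $2^{-n}$ of the limit \eqref{lim} on $[1,2]$, outside a set of measure $2^{-n}$. The next pair must change each $j(x_l,\cdot)$, $l\le n$, by less than $2^{-n}$ on $[1,2]$. By continuity two moves are available.
\begin{itemize}
\item[(A)] If $h_n=0$, extend $p_n$ beyond $x_n$ at will, and add any density of type $h_{n+1}$ whose mass is below a threshold $\epsilon_n\le2^{-n}$. The threshold does not depend on the extension.
\item[(B)] Keep $p_n$ and pass to any smooth $h_{n+1}$ with $0\le h_{n+1}\le h_n$. Replace the removed density by a sufficiently fine finite atomic measure of the same mass.
\end{itemize}
Suppose $h_n=0$ infinitely often. Along these $n$ the measures $\rho_n$ increase to a finite pure point measure $\rho$. For the limiting pair $(p,\rho)$, the Borel--Cantelli lemma gives
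\begin{equation}\label{track}
j(x_n,k)-j_{p_n}\ee^{-h_n-\ii\tilde h_n}\to0\quad\text{for a.e.\ }k\in[1,2].
\end{equation}

(1) Keep $p_n=0$. Let $0\le\chi\in C_c^\infty(1/2,3)$ equal $1$ on $[1,5/2]$. Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
h^t(s)=c_1\chi(s)\,\zeta\big((s-t)/c_2\big),\qquad1\le t\le3 .
\]
This family decreases in $t$, and $h^3=0$. Take $c_1$ small enough for move (A). For $k\in[1,2]$ we have $\tilde h^k(k)\le-C^{-1}c_1\log(1/2c_2)$, which is less than $-\pi$ for small $c_2$. So for each $k$ there is $t$ with $\tilde h^t(k)=-\pi$. By compactness there are $t_1<\dots<t_l=3$ such that each $k\in[1,2]$ has $\cos\tilde h^{t_i}(k)<0$ for some $i$. Pass to $h^{t_1}$ by (A), through the others by (B), and repeat the whole cycle indefinitely. By \eqref{track}, for a.e.\ $k\in[1,2]$ we get $\limsup\Re j(x_n,k)\ge1$ and $\liminf\Re j(x_n,k)\le0$.

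(2) Cut the function $x^{-3/4}\sin\sqrt x$, $x\ge\pi^2$, at its zeros. We form $p$ by placing the pieces in order, with gaps, and each $p_n$ consists of finitely many of them. Whatever the gaps, $p\in L^2$, $p'\in L^1$, and $\int_0^xp$ converges. By the WKB theorem \cite{Eas}, $p$ has a Jost solution for every $k>0$, and $j_{p_n}\to j_p\ne0$.

The half-line analogue of the first formula in \eqref{trace} is
\[
\frac2\pi\int_0^\infty\log|j_{p_n}|\dd k=\frac12\int p_n+2\sum\tau_j .
\]
The $l$th well has width of order $l$ and depth of order $l^{-3/2}$. By Dirichlet bracketing, for large $l$ it contributes at least $C^{-1}l^{-3/4}$ to $\sum\tau_j$. So the right side tends to infinity as pieces are added. On the other hand, the identity $(\vartheta'^2+(k^2-p)\vartheta^2)'=-p'\vartheta^2$ gives $\big|\log|j_{p_n}|\big|\le C_\epsilon/k^2$ for $k\ge\epsilon$, uniformly in the gaps and in the number of pieces.

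Hence, by adding enough pieces in move (A), we can find $h\in C_c^\infty(0,\epsilon_n)$ with $0\le h\le\log^+|j_{p_{n+1}}|$ and $\frac2\pi\int h=1$. The corresponding density has mass less than $\epsilon_n$, and $\tilde h=1/k+O(\epsilon_n^2)$ on $[1,2]$. Add it, return to type $0$ by (B), and repeat. By \eqref{track}, $j(x_n,\cdot)$ tends a.e.\ on $[1,2]$ to $j_p$ along one subsequence and to $j_p\ee^{-\ii/k}$ along another. So it does not converge in measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} Bona, J. L.; Smith, R. The initial-value problem for the Korteweg--de Vries equation. Philos. Trans. Roy. Soc. London Ser. A 278 (1975), 555--601.

\bibitem{BKS} Borichev, A.; Kononova, A.; Sodin, M. Notes on the Szeg\H{o} minimum problem. II. Singular measures. arXiv:1902.00872.

\bibitem{CG} Clark, S.; Gesztesy, F. On Povzner--Wienholtz-type self-adjointness results for matrix-valued Sturm--Liouville operators. Proc. Roy. Soc. Edinburgh Sect. A 133 (2003), 747--758.

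\bibitem{DS} Damanik, D.; Simon, B. Jost functions and Jost solutions for Jacobi matrices, I. Invent. Math. 165 (2006), 1--50.

\bibitem{DK} Deift, P.; Killip, R. On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials. Comm. Math. Phys. 203 (1999), 341--347.

\bibitem{DT} Deift, P.; Trubowitz, E. Inverse scattering on the line. Comm. Pure Appl. Math. 32 (1979), 121--251.

\bibitem{Den} Denisov, S. A. The strong version of nonlinear Carleson conjecture fails. arXiv:2605.01658.

\bibitem{Eas} Eastham, M. S. P. The asymptotic solution of linear differential systems. Clarendon Press, Oxford, 1989.

\bibitem{Gar} Garnett, J. B. Bounded analytic functions. Revised first edition. Springer, New York, 2007.

\bibitem{GL} Gelfand, I. M.; Levitan, B. M. On the determination of a differential equation from its spectral function. Amer. Math. Soc. Transl. (2) 1 (1955), 253--304.

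\bibitem{GT} Gesztesy, F.; Teschl, G. On the double commutation method. Proc. Amer. Math. Soc. 124 (1996), 1831--1840.

\bibitem{Gil} Gilbert, D. J. On subordinacy and spectral multiplicity for a class of singular differential operators. Proc. Roy. Soc. Edinburgh Sect. A 128 (1998), 549--584.

\bibitem{GKPY} Golinskii, L.; Kheifets, A.; Peherstorfer, F.; Yuditskii, P. Scattering theory for CMV matrices: uniqueness, Helson--Szeg\H{o} and strong Szeg\H{o} theorems. arXiv:1008.3284.

\bibitem{HLT} Hundertmark, D.; Lieb, E. H.; Thomas, L. E. A sharp bound for an eigenvalue moment of the one-dimensional Schr\"odinger operator. Adv. Theor. Math. Phys. 2 (1998), 719--731.

\bibitem{Mar} Marchenko, V. A. Sturm--Liouville operators and applications. Revised edition. AMS Chelsea, Providence, RI, 2011.

\bibitem{Mat} Matveev, V. B. Positons: slowly decreasing analogues of solitons. Theor. Math. Phys. 131 (2002), 483--497.

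\bibitem{MTT} Muscalu, C.; Tao, T.; Thiele, C. A counterexample to a multilinear endpoint question of Christ and Kiselev. Math. Res. Lett. 10 (2003), 237--246.

\bibitem{Nab} Naboko, S. N. Dense point spectra of Schr\"odinger and Dirac operators. Theor. Math. Phys. 68 (1986), 646--653.

\bibitem{Ryb} Rybkin, A. Norming constants of embedded bound states and bounded positon solutions of the Korteweg--de Vries equation. arXiv:2112.08574.

\bibitem{Ryb22} Rybkin, A. A continuous analog of the binary Darboux transformation for the Korteweg--de Vries equation. arXiv:2208.00572.

\bibitem{Ryb25} Rybkin, A. Continuous binary Darboux transformation as an abstract framework for KdV soliton gases. arXiv:2512.12495.

\bibitem{Sak} Sakhnovich, A. Hamiltonian systems and Sturm--Liouville equations: Darboux transformation and applications. Integral Equations Operator Theory 88 (2017), 535--557.

\bibitem{Sim} Simon, B. Some Schr\"odinger operators with dense point spectrum. Proc. Amer. Math. Soc. 125 (1997), 203--208.

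\bibitem{Tes} Teschl, G. Mathematical methods in quantum mechanics. American Mathematical Society, Providence, RI, 2009.

\bibitem{VY} Volberg, A.; Yuditskii, P. On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length. Comm. Math. Phys. 226 (2002), 567--605.

\bibitem{L2} An inverse scattering transform for KdV with general square-integrable initial data. Preprint, arXiv:2612.42381.

\end{thebibliography}
\end{document}
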